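\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand\nm[1]{\|#1\|}
\newcommand\ip[1]{\langle #1\rangle}
\newcommand\re{\operatorname{Re}}
\begin{document}
\title{Robust and Generic Bursts in the GOY Shell Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bursts in the GOY model travel through the shells as a self-similar front with $|u_n|\sim k_n^{-y}$, $y\approx0.281$. Kim has proved that the inviscid front exists and is stable under perturbations of small vorticity. Starting from his result we prove that the front survives rough perturbations which are small only in energy, uniformly in the viscosity and the number of shells. A perturbation of size $\varepsilon$ causes a relative error of order at most $\varepsilon k_n^{y}$ at shell $n$, and this rate is sharp. A burst therefore crosses a weak but fully developed Kolmogorov background and reaches the viscous cut-off. We also prove that the inviscid model blows up for an open dense set of finite-enstrophy data, and that the viscous model has bursts at any finite set of prescribed times.
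\end{abstract}

\section{Introduction}
Turbulent flows transfer much of their energy to small scales in short, intense events \cite{Fri}. Shell models, and in particular the GOY model \cite{Gle,OY}, share this intermittency and are simple enough for single events to be followed in detail.

Okkels \cite{Okk} found in simulations that the bursts of the forced viscous model all have the same shape. They move as fronts through the remains of earlier bursts, and the neighbours of each shell trace out an approximate ``local attractor''. He explained this by a heuristic chain reaction. The front is identified with a self-similar singularity of the inviscid model, which has been computed with the renormalisation of Dombre and Gilson \cite{DG,M12,CST}. Its interaction with a turbulent background has been treated numerically and by statistical modelling \cite{DDG,Lv,M13}.

On the rigorous side, Constantin, Levant and Titi \cite{CLT} constructed local strong solutions and global weak solutions of the inviscid equations. Kim \cite{Kim} recently gave a computer-assisted proof that the front exists and attracts an open set of data. His theorem concerns the inviscid unforced model and perturbations with $k_n|\Delta u_n|$ uniformly small. This excludes a Kolmogorov background of any amplitude, since its vorticity grows like $k_n^{2/3}$ and its high shells evolve much faster than the approaching front. The theorem also says nothing about data far from the front.

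We address both points. Theorem~\ref{t1} gives stability in the energy norm, with a sharp rate, for every solution obeying the energy inequality. Theorem~\ref{t2} shows that blow-up is generic. Theorem~\ref{t3} produces sequences of bursts in the viscous model. The existence and linear stability of the front are taken from \cite{Kim}, and no further computation is used.

Sections 2 and 3 describe the model and the front. Section 4 proves that the front is a local attractor, and Section 5 derives the three theorems from this.

\section{The GOY model}
\subsection{Equations and solutions}
With the standard shell ratio $2$ and coupling parameter $1/2$ the model is
\begin{equation}\label{goy}
\Big(\frac{d}{dt}+\nu k_n^2\Big)u_n=ik_n\Big(u_{n+1}u_{n+2}-\tfrac14u_{n-1}u_{n+1}-\tfrac18u_{n-2}u_{n-1}\Big)^*+f\delta_{n,4}
\end{equation}
for $1\le n\le N$, with $u_n=0$ for all other integers $n$. We choose units with $k_n=2^n$ and allow $\nu\ge0$, $4\le N\le\infty$ and any $f\in\mathbb C$. In the vorticities $\omega_n=-ik_nu_n/2$ the equations read $\omega'=B(\omega)-\nu L\omega+g$, where
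\[
B_n(v)=\big(2v_{n-1}v_{n-2}+\tfrac12v_{n-1}v_{n+1}-\tfrac14v_{n+1}v_{n+2}\big)^*,\quad (Lv)_n=4^nv_n,\quad g_n=-8if\delta_{n,4}.
\]
We write $B(a+b)=B(a)+B'(a)b+B(b)$.

For $\nu=0$, $N=\infty$ this is a smooth differential equation in the space $H$ of square-summable $(\omega_n)_{n\ge1}$, the states of finite enstrophy. Its solutions in $H$ are called \emph{strong}.

For general $\nu$ and $N$, let $E=\sum4^{-n}|\omega_n|^2$ be the energy. A solution is \emph{admissible} if its components satisfy (\ref{goy}) for all $t\ge0$, if $E(0)<\infty$, and if the energy deficit is never negative:
\begin{equation}\label{def}
D(t)=E(0)-E(t)+2\int_0^t\sum_n\Big(4^{-n}\re (g_n^*\omega_n)-\nu|\omega_n|^2\Big)\,dt'\ \ge0 .
\end{equation}
All solutions with $N<\infty$ are admissible, with $D=0$. By Fatou's lemma so are their componentwise limits as $N\to\infty$ or $\nu\to0$, provided the data converge in energy. We do not need uniqueness.

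\subsection{Conservation laws, local norms and invariance}
Put $\tau_n(v)=\re(v_nv_{n+1}v_{n+2})$. For real weights $\chi_n$, and whenever the sums are finite, a shift of indices gives
\begin{equation}\label{flux}
\sum_n\chi_n4^{-n}\re\big(v_n^*B_n(v)\big)=\frac18\sum_n(\chi_{n+2}+\chi_{n+1}-2\chi_n)\,4^{-n}\tau_n(v).
\end{equation}
The weights $\chi_n=1$ and $\chi_n=(-2)^n$ give conservation of energy and helicity by the coupling term.

For sequences on $\mathbb Z$ let $X_\sigma$ be the space with norm
\[
\nm v_\sigma^2=\sum_{n\le0}|v_n|^2+\sum_{n>0}4^{-\sigma n}|v_n|^2 ,\qquad \sigma=0,1,3,
\]
and let $\ip{\cdot,\cdot}$ be the real inner product of $X_1$. The norm $\nm\cdot_1$ measures enstrophy below shell $0$ and energy above it. Taking $\chi_n=\min(1,4^n)$ in (\ref{flux}) gives, for finitely supported $v$,
\begin{equation}\label{Phi}
\ip{v,B(v)}=\Phi(v):=\tfrac34\tau_{-1}(v)+\tfrac94\sum_{n\le-2}\tau_n(v).
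\end{equation}
The high shells have cancelled, so $\Phi$ is continuous on $X_1$. Directly from the definitions,
\begin{equation}\label{el}
\begin{gathered}
|\Phi(b)|\le C\nm b_1^3,\qquad \nm{B'(a)b}_\sigma\le C\nm a_0\nm b_\sigma,\\
\nm{B(b)}_3\le C\nm b_1^2,\qquad \nm{Lb}_3\le\nm b_1 .
\end{gathered}
\end{equation}

The map $B$ commutes with the shift $(Rv)_n=v_{n-1}$. It also commutes with the phase changes $(e^{i\theta}v)_n=e^{i\theta_n}v_n$, where $\theta_n+\theta_{n+1}+\theta_{n+2}=0$ for all $n$. These symmetries let us view a solution in a \emph{frame} centred at shell $J\ge0$ with amplitude $\lambda>0$:
\begin{equation}\label{frame}
\tilde\omega(s)=\lambda^{-1}e^{-i\theta}R^{-J}\omega\big(t_0+(s-s_0)/\lambda\big).
\end{equation}
Then $\tilde\omega$ solves the same equations on the shells $1-J\le n\le K$, with top shell, viscosity, forcing and deficit
\begin{equation}\label{par}
K=N-J,\qquad \mu=\nu4^J/\lambda,\qquad\nm{\tilde g}_0=8|f|/\lambda^2,\qquad\tilde D=4^JD/\lambda^2 .
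\end{equation}
We shall also use $\nm{R^{-j}v}_1\le2^j\nm v_1$ for $j\ge0$.

\section{The front}
\subsection{The travelling wave}
We use two results of Kim \cite{Kim}. They are his Theorem 2.1 and the contraction estimate described in his Section 1.3, written here in the original time variable.

\medskip\noindent\textbf{(K1)} \emph{There are a number $r>1$ and a non-zero real solution $\Omega(s)$, $s<0$, of $\Omega'=B(\Omega)$ on $\mathbb Z$ with}
\begin{equation}\label{ss}
\Omega(s/r)=rR\,\Omega(s).
\end{equation}
\emph{Locally uniformly in $s$, $\Omega_n(s)$ decays faster than every exponential as $n\to+\infty$, and is $O(q^{n})$ as $n\to-\infty$ for each $1<q<r$.}

\medskip
Let $Z=\Omega(-1)$, let $U(s,s_0)$ be the propagator of $p'=B'(\Omega(s))p$, and put
\[
\mathcal M=r^{-1}R^{-1}U(-1/r,-1).
\]
Let $V$ be the real span of $Z$, $B(Z)$ and the sequences $(i\theta_nZ_n)$. It is the tangent space at $Z$ of the family $\lambda e^{i\theta}\Omega(s)$, and it is invariant under $\mathcal M$.

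\medskip\noindent\textbf{(K2)} \emph{On complex sequences modulo the symmetry directions $V$, a power of $\mathcal M$ is a contraction.}

\medskip
We write $r=2^{1-y}$. Kim's wave is constructed around the one seen in simulations, for which $y\approx0.281$ \cite{CST}. Of this value we use only $0<y<1$.

Statement (K2) does not depend on which norm $\ell^q$, $1\le q\le\infty$, is used. Indeed, by Duhamel's formula and the decay of $\Omega$, the operator $\mathcal M-r^{-1}R^{-1}$ maps $\ell^\infty$ compactly into $\ell^1$. So the spectrum of the complexified $\mathcal M$ outside the disc of radius $1/r$ consists of isolated eigenvalues, whose generalised eigenvectors lie in $\ell^1$. This part of the spectrum is therefore the same for all $q$.

We can thus fix a multiple $m$ of $3$, with $r^m\ge2$, such that every $p\in X_0$ satisfies
\begin{equation}\label{con}
\nm{\mathcal M^mp-v}_0\le\tfrac14\nm p_0\quad\text{for some }v\in V .
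\end{equation}
The fast decay ahead of the front also gives, locally uniformly in $s$,
\begin{equation}\label{smooth}
\nm{B'(\Omega(s))b}_0\le C\nm b_3 .
\end{equation}

\subsection{Front motion and local variables}
We say that \emph{the front passes shell $n$ at time $t_0$ with amplitude $\lambda$ and error $d$} if some frame (\ref{frame}) with $J=n$ and $s_0=-1$ satisfies
\[
\nm{\tilde\omega(s)-\Omega(s)}_1\le d\qquad(-1\le s\le-1/r).
\]
During this interval the wave advances by one shell, and for each fixed $j$
\[
|u_{n+j}|=\frac{2\lambda}{k_{n+j}}\big(|\Omega_j(s)|+O(d)\big).
\]
The shape variables of \cite{Okk} are combinations of logarithms of ratios of neighbouring amplitudes. As $d\to0$ they therefore converge to curves determined by $\Omega$ alone, wherever the $\Omega_j$ involved are non-zero.

Finally, the \emph{basin} $\mathcal B\subset H$ is the set of data whose strong solution has a finite lifespan $T$ and satisfies, for some $A>0$ and $\theta$,
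\begin{equation}\label{basin}
(T-t)\,\nm{\omega(t)-Ae^{i\theta}\Omega(A(t-T))}_0\to0\qquad(t\to T).
\end{equation}

\section{The local attractor}
A rough perturbation cannot be linearised, because its self-interaction dominates at high shells. We therefore split the solution into a regular part $a$, to which (\ref{con}) applies, and a background $b$. The background is controlled through its energy and through the fact that it hardly changes near the front while the front moves past.

In Sections 4.1 and 4.2 we work in a frame and drop the tildes. Let $P_0$ project on the shells $n\ge1-J$ and $P$ on the shells $1-J\le n\le K$, so that
\[
\omega'=P(B(\omega)+g)-\mu L\omega .
\]
Constants $C$ in this section depend only on $\Omega$ and $m$.

\subsection{Energy of the background}
The first lemma is a weighted form of Leray's relative energy inequality \cite{Ler}.

\begin{lemma}\label{l1}
Let $\omega$ be admissible and $K\ge4$. Let $a=P_0a$ be a $C^1$ curve in $X_0$ with $a'=P_0(B(a)+g+w)$, where $w$ is continuous in $X_0$. Put $b=\omega-a$ and $\beta^2=\nm b_1^2+D$. Then $\beta^2$ is absolutely continuous and
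\begin{equation}\label{rel}
\tfrac12(\beta^2)'\le\ip{b,B'(a)b-w}+\Phi(b)+\tfrac\mu4\nm a_0^2+C|a_{K+1}|\big(\beta^2+4^{-K}\nm a_0^2\big).
\end{equation}
The last term is absent if $K=\infty$.
\end{lemma}

\begin{proof}
The derivative of $E+D$ is given by (\ref{def}). The difference $E-\nm\omega_1^2$ is a finite sum, which we differentiate using (\ref{flux}) with $\chi_n=1-\min(1,4^n)$. Subtracting,
\[
\tfrac12(\nm\omega_1^2+D)'=\Phi(\omega)+\ip{\omega,g}-\mu\ip{\omega,L\omega}.
\]
The series $\ip{\omega,a}$ may be differentiated term by term. Indeed $\ip{B(\omega),a}$ converges absolutely with bound $C\nm\omega_1^2\nm a_0$, and $\mu\ip{L\omega,a}$ does so with the integrable bound $\mu\nm\omega_0\nm a_0$ when $\mu>0$. In the derivative of $\beta^2=\nm\omega_1^2+D-2\ip{\omega,a}+\nm a_1^2$ the forcing cancels, leaving
\[
\tfrac12(\beta^2)'=\big[\Phi(\omega)-\ip{B(\omega),a}-\ip{b,B(a)}\big]-\ip{b,w}-\mu\ip{b,L\omega}+\ip{a,(P_0-P)B(\omega)} .
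\]
The bracket equals $\Phi(b)+\ip{b,B'(a)b}$. For finitely supported sequences this follows from (\ref{Phi}), and both sides are continuous in $(a,b)\in X_0\times X_1$. For the viscous term,
\[
-\ip{b,L\omega}=-\ip{b,Lb}-\ip{b,La}\le\tfrac14\ip{a,La}\le\tfrac14\nm a_0^2 .
\]
Finally, the only non-zero component of $(P_0-P)B(\omega)$ is $2(\omega_K\omega_{K-1})^*$, at shell $K+1$. Since $D\ge0$ we have $\nm b_1\le\beta$, so
\begin{equation}\label{top}
|\omega_K\omega_{K-1}|\le C\big(4^K\beta^2+\nm a_0^2\big).
\end{equation}
This gives the last term of (\ref{rel}).
\end{proof}

In the original variables ($J=0$, $\lambda=1$) we have $\Phi(b)=0$. If $a$ is a strong solution on $[0,t_0]$, then $w=0$ and Gronwall's inequality gives
\begin{equation}\label{ws}
\nm{\omega(t_0)-a(t_0)}_1^2+D(t_0)\le C_1\big(\nm{\omega(0)-a(0)}_1^2+\nu+4^{-N}\big).
\end{equation}
Here $C_1$ depends only on $t_0$ and $\max\nm a_0$. It diverges as the burst develops, so we use (\ref{ws}) only to get the burst started.

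\subsection{Motion through $m$ shells}
Suppose that at time $s_0$ we are given a splitting $\omega=a^0+b^0$, with $a^0=P_0a^0\in X_0$. Define
\[
x=\nm{a^0-\Omega(s_0)}_0,\qquad \beta_0^2=\nm{b^0}_1^2+D(s_0),\qquad\zeta=\nm g_0+r^{-J},\qquad\xi=\mu+4^{-K},
\]
\[
e=x+\beta_0+\zeta+\xi^{1/2}+|s_0+1| .
\]
The number $\zeta$ measures the influence of the large scales, and $\xi$ that of the cut-off. We continue the splitting by solving
\begin{equation}\label{aeq}
a'=P_0\big(B(a)+g+w\big),\qquad w(s)=B'(\Omega(s))\,b^0,\qquad a(s_0)=a^0,
\end{equation}
and putting $b=\omega-a$. Thus $a$ absorbs the interaction of the front with the \emph{frozen} background $b^0$.

\begin{lemma}\label{l2}
If $e$ is small enough, then $a$ exists on $[s_0,-r^{-m-1}]$, and on this interval
\begin{equation}\label{step}
\nm{a-\Omega}_0\le Ce,\qquad\beta^2\le(1+Ce)\beta_0^2+C\xi .
\end{equation}
At the time $s=-r^{-m}$ there is a new frame, centred at $J+m$, with amplitude $\lambda\lambda_+r^m$, phase $\theta+\theta_+$ and starting time $s_+$, such that $|\lambda_+-1|+|\theta_+|+|s_++1|\le Cx$. The values of $x$ and $\beta_0$ in the new frame satisfy
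\begin{equation}\label{rec}
x_+\le\tfrac12x+C(\beta_0+\zeta),\qquad\beta_+^2\le4^{ym}(1+Ce)\beta_0^2+C\xi .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The regular part.} The difference $p=a-\Omega$ satisfies
\[
p'=B'(\Omega)p+B(p)+P_0(g+w)-(1-P_0)B(a).
\]
By (\ref{smooth}), $\nm w_0\le C\beta_0$. The last term has a single non-zero component, of modulus $\frac14|a_{1-J}a_{2-J}|$. By (K1) with $q=r^{1/2}$ this is at most $C(r^{-J}+\nm p_0^2)$. For small $e$, Gronwall's inequality and continuity give existence on the whole interval, with $\nm p_0\le C(x+\beta_0+\zeta)$. Duhamel's formula then gives, in $X_0$,
\begin{equation}\label{lin}
p(s)=U(s,s_0)p(s_0)+O(x^2+\beta_0+\zeta).
\end{equation}

\emph{The background.} By the choice of $w$,
\begin{equation}\label{canc}
B'(a)b-w=B'(\Omega)(b-b^0)+B'(p)b .
\end{equation}
Componentwise,
\[
b'=P_0\big(B'(a)b-w+B(b)\big)-\mu L\omega-(P_0-P)B(\omega).
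\]
Let $\bar\beta(s)$ be the maximum of $\beta$ on $[s_0,s]$, and consider times with $\bar\beta\le1$. By (\ref{top}) the last term has $X_3$ norm at most $C(\beta^2+4^{-K})$. Using (\ref{el}) and (\ref{canc}) for the others, we get
\[
\nm{b(s)-b^0}_3\le C\int_{s_0}^s\big(\nm{b-b^0}_3+e\beta+\beta^2+\xi\big)\,ds'.
\]
Hence $\nm{b-b^0}_3\le C(e\bar\beta+\bar\beta^2+\xi)$. By (\ref{smooth}) and (\ref{canc}),
\[
|\ip{b,B'(a)b-w}|\le C\bar\beta\,(e\bar\beta+\bar\beta^2+\xi).
\]
Also $|a_{K+1}|\le\nm p_0+C4^{-K}\le Ce$. Integrating (\ref{rel}) therefore gives
\[
\bar\beta^2\le\beta_0^2+C(e+\bar\beta)\bar\beta^2+C\xi .
\]
Since $\bar\beta$ is continuous and $\beta_0^2+\xi\le e^2$, it follows for small $e$ that $\bar\beta\le Ce$ throughout. Inserting this bound gives (\ref{step}).

\emph{The new frame.} We readjust the symmetry parameters, as in the modulation argument of \cite{Kim}. By (\ref{ss}), $r^{-m}R^{-m}U(-r^{-m},-1)=\mathcal M^m$. Since $|s_0+1|\le e$, formula (\ref{lin}) gives
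\[
r^{-m}R^{-m}a(-r^{-m})=Z+\mathcal M^mp(s_0)+O(ex+\beta_0+\zeta).
\]
Choose $v\in V$ for $p(s_0)$ as in (\ref{con}), so that $\nm v_0\le Cx$. By the definition of $V$,
\[
Z+v=\lambda_+e^{i\theta_+}\Omega(s_+)+O(x^2),\qquad|\lambda_+-1|+|\theta_+|+|s_++1|\le Cx .
\]
In the frame with these parameters $\lambda_+x_+\le x/4+C(ex+\beta_0+\zeta)$, which gives the first part of (\ref{rec}). The change of frame multiplies $\nm b_1$ and $D^{1/2}$ by at most $(2/r)^m/\lambda_+=2^{ym}/\lambda_+$, which gives the second.
\end{proof}

\subsection{The chain reaction}
Iterating Lemma~\ref{l2} gives a precise form of the chain reaction proposed in \cite{Okk}.

\begin{proposition}
There are constants $\eta,C>0$ and $0<\kappa<1$, independent of $\nu$, $N$ and $f$, with the following property. Let $\omega$ be admissible. Suppose that in a frame (\ref{frame}) with $s_0=-1$ we have $\tilde\omega(-1)=a^0+b^0$, with $a^0=P_0a^0$ and
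\[
\alpha:=\nm{a^0-Z}_0+|f|\lambda^{-2}+r^{-J}\le\eta .
\]
Put $\beta_0^2=\nm{b^0}_1^2+\tilde D(-1)$ and
\[
\rho_\ell=\beta_0\,2^{y\ell}+(\nu4^J/\lambda)^{1/2}\,2^{(1+y)\ell/2}+2^{J+\ell-N}.
\]
\begin{enumerate}
\item[(a)] For every $\ell\ge0$ with $\rho_\ell\le\eta$, the front passes shell $J+\ell$ at a time in $[t_0,t_0+C/\lambda]$. Its amplitude lies between $\frac12\lambda r^\ell$ and $2\lambda r^\ell$, and the error is at most $C(\alpha\kappa^\ell+\rho_\ell)$.
\item[(b)] If instead $\omega$ is a strong solution and $\alpha\le\eta$ with $b^0=0$, then $\omega(0)\in\mathcal B$, with lifespan at most $t_0+C/\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Label by $i$ the quantities in the frame obtained after $i$ applications of Lemma~\ref{l2}. Fix $e_*$ so small that the lemma applies when $e\le e_*$, and that $\sum e_i\le e_*$ keeps the products $\prod(1\pm Ce_i)$ between $1/2$ and $2$.

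Suppose that $e_0+\dots+e_{j-1}\le e_*$ and $\rho_{mj}\le\eta$. For $i\le j$ the amplitude $\lambda_i$ is then within a factor $2$ of $\lambda r^{mi}$. By (\ref{par}),
\[
\zeta_i\le C\alpha2^{-i},\qquad\xi_i\le2(\nu4^J/\lambda)\,2^{(1+y)mi}+4^{J+mi-N}.
\]
Because $y<1$, both terms in the bound for $\xi_i$ grow with a ratio larger than $4^{ym}$. The second recursion in (\ref{rec}) thus gives
\[
\beta_i^2\le C4^{ymi}\beta_0^2+C\sum_{k<i}4^{ym(i-k)}\xi_k\le C\rho_{mi}^2 .
\]
The first recursion gives $x_i\le C\alpha(3/4)^i+C\rho_{mi}$. Together with $|s_i+1|\le Cx_{i-1}$ for $i\ge1$, this yields
\begin{equation}\label{ej}
e_i\le C\big(\alpha(3/4)^i+\rho_{mi}\big).
\end{equation}
Because $y>0$, the $\rho_{mi}$ grow geometrically. Hence $e_0+\dots+e_j\le C(\alpha+\rho_{mj})\le2C\eta$, which is at most $e_*$ for small $\eta$. This closes the induction.

Step $j$ lasts at most $2/\lambda_j$, and these times add up to at most $C/\lambda$. For $\ell=mj+k$ with $1\le k\le m$, apply (\ref{step}) in frame $j$ on $[-r^{-k},-r^{-k-1}]$ and rescale by (\ref{ss}). For $\ell=0$ use frame $0$ itself. By (\ref{ej}) this proves (a), with $\kappa=(3/4)^{1/m}$.

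In case (b) we have $w=0$, so $a$ is the strong solution itself and $\beta=\xi=0$. The iteration never stops, and $e_j\le C\alpha(3/4)^j$. Therefore $\lambda_jr^{-J-mj}$ tends to some $A>0$, the phases converge, and the starting times $t_j$ increase to some $T\le t_0+C/\lambda$. Step $j$ lasts $(1-r^{-m}+o(1))/\lambda_j$, so $\lambda_j(T-t_j)\to1$. The time in frame $j$ is thus $s=\lambda_j(t-T)+o(1)$. The first bound in (\ref{step}) and (\ref{ss}) now give (\ref{basin}).
\end{proof}

Conversely, let a solution satisfy (\ref{basin}), and take $\lambda=Ar^J$ and $t_0=T-1/\lambda$. For large $J$ and the appropriate phase, $\alpha\le\eta/2$ with $b^0=0$. By continuous dependence on $[0,t_0]$, all nearby data have $\alpha\le\eta$. So \emph{the basin $\mathcal B$ is open in $H$}. For $f=0$ this is essentially Kim's stability theorem.

\section{Bursts and intermittency}
\subsection{Bursts on a turbulent background}
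\begin{theorem}\label{t1}
Fix $f$. Every point of $\mathcal B$ has a neighbourhood $\mathcal O$ in $H$, and constants $n_0$, $c$, $C$, such that the following holds for all $\nu\ge0$ and $4\le N\le\infty$. Let $\omega$ be any admissible solution whose datum lies within distance $\varepsilon$ of a point of $\mathcal O$ in the energy norm. Let $n\ge n_0$ and
\[
\rho:=\varepsilon k_n^{\,y}+\big(\nu k_n^{1+y}\big)^{1/2}+k_n/k_N\le c .
\]
Then the front passes shell $n$ before time $C$, with amplitude between $ck_n^{1-y}$ and $Ck_n^{1-y}$ and with error at most $C(\kappa^n+\rho)$.
\end{theorem}

\begin{proof}
Choose $t_0$ and a frame as at the end of Section 4. Choose $\mathcal O$ so that the strong solutions $a$ starting in it are uniformly bounded on $[0,t_0]$ and have $\alpha\le\eta$ at $t_0$. Split $\omega(t_0)=a(t_0)+b$, where $a(0)$ is the given point of $\mathcal O$. By (\ref{ws}), in this fixed frame $\beta_0\le C(\varepsilon+\nu^{1/2}+2^{-N})$. Hence $\rho_{n-J}\le C\rho$, and part (a) of the Proposition applies with $n_0=J$.
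\end{proof}

Three consequences follow.

\emph{The burst reaches the viscous cut-off.} The damping rate $\nu k_n^2$ matches the amplitude $k_n^{1-y}$ at $k_d=\nu^{-1/(1+y)}$. Suppose that $\nu$ is small, $k_N\ge k_d$ and
\begin{equation}\label{thr}
\varepsilon\le\nu^{y/(1+y)}\approx\nu^{0.22}.
\end{equation}
Then $\rho\le3(k_n/k_d)^y$ for $k_n\le k_d$, so the front keeps its shape up to a fixed number of shells before $k_d$. In particular
\[
\sup_{t,n}k_n|u_n(t)|\ge c\,\nu^{-\gamma},\qquad\gamma=\frac{1-y}{1+y}\approx0.56,
\]
compared with the Kolmogorov estimate $\nu^{-1/2}$.

\emph{The background may be fully turbulent.} Take $N=\infty$, and add to a datum in $\mathcal B$ any perturbation with $|\Delta u_n|\le\sigma k_n^{-1/3}$, where $\sigma$ is small. Split the perturbation at the shell $n_1$ where $\sigma k_{n_1}^{2/3}$ reaches a small fixed constant. The lower part keeps the datum in $\mathcal O$. The upper part has energy norm at most $C\sigma k_{n_1}^{-1/3}\le C\sigma^{3/2}$. So (\ref{thr}) holds when
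\[
\sigma\le c\,\nu^{2y/(3+3y)}\approx c\,\nu^{0.15}.
\]
The Reynolds number $\sigma/\nu$ of the background can thus be of order $\nu^{-0.85}$. Nothing is assumed about its phases or its later evolution.

\emph{The term $\varepsilon k_n^y$ is sharp.} Take $\nu=0$, a finitely supported datum in $\mathcal O$ and a large finite $N$, and put the additional energy $\varepsilon^2$ in shell $N$. By (\ref{flux}), the combination
\[
G=\sum_j\big((-2)^j-16\big)4^{-j}|\omega_j|^2
\]
of helicity and energy is conserved, since its weight vanishes at the forced shell. As $N\to\infty$ we have $2^{-N}|G|\to\varepsilon^2$, while $E$ stays bounded on bounded time intervals. For each fixed $n'$ it follows that
\[
\sum_{j\ge n'}4^{-j}|\omega_j|^2\ge2^{-N}\big(|G|-(2^{n'}+16)E\big)\longrightarrow\varepsilon^2 .
\]
Now fix a shell $n$ allowed by the theorem, and take $n'$ so large that the tail of $Z$ beyond $n'-n$ is negligible. In any frame at shell $n$ with amplitude $\lambda\le Cr^n$, the error for large $N$ is at least $2^n\varepsilon/(2\lambda)\ge\varepsilon k_n^y/(2C)$.

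\subsection{Creation of bursts}
The enstrophy norm does not change when a state is shifted to higher shells. We use this to plant a weak copy of the front far above a given flow. Planting rescaled copies at remote scales is a known device in critical norms, see for example \cite{BL}. Define the seed $v_{T,n}\in H$ and the corresponding exact front by
\[
v_{T,n}=T^{-1}R^n\big(Z_k\mathbf 1_{|k|<\sqrt n}\big)_{k\in\mathbb Z},\qquad S_{T,n}(t)=T^{-1}R^n\Omega(t/T-1).
\]
The seed is finitely supported, and
\begin{equation}\label{seed}
\nm{v_{T,n}}_0\le\nm Z_0/T,\qquad\nm{v_{T,n}}_1\le2^{-n+\sqrt n}\,\nm Z_0/T .
\end{equation}

\begin{lemma}\label{l3}
Let $\bar\omega$ be a strong solution on $[0,T_1]$, let $0<T_1<\dots<T_M$, and let $d>0$. There is an integer $j$ such that, with
\[
t_0=T_1(1-r^{-j}),\qquad\lambda=r^j/T_1\ge1/d,\qquad J=n_1+j,
\]
the following holds whenever the $n_i$ and their mutual distances are large enough. The strong solution $a$ with datum $\bar\omega(0)+\sum_iv_{T_i,n_i}$ exists on $[0,t_0]$, with a bound on $\nm a_0$ independent of the $n_i$. In the frame with these parameters and $\theta=0$ it has $\alpha\le d$.
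\end{lemma}

\begin{proof}
Write $S_i=S_{T_i,n_i}$ and $W=\bar\omega+\sum S_i$. By (\ref{ss}), $S_1(t_0)=\lambda R^JZ$. The other terms of $W$ are bounded in $X_0$ on $[0,T_1]$, independently of $j$ and the $n_i$. Fix $j$ so large that $\lambda\ge1/d$ and
\[
\nm{\lambda^{-1}R^{-J}W(t_0)-Z}_0+|f|\lambda^{-2}+r^{-J}\le d/2 .
\]
Let $P_0$ project on $n\ge1$. On $[0,t_0]$,
\[
W'-P_0(B(W)+g)=\sum_i(1-P_0)B(S_i)-P_0\Big(\sum_iB'(\bar\omega)S_i+\sum_{i<k}B'(S_i)S_k\Big).
\]
The curves $\bar\omega(t)$ and $\Omega(t/T_i-1)$, $0\le t\le t_0$, are compact in $X_0$, so their tails are uniformly small. The right side therefore tends to zero in $X_0$, uniformly in $t$, as the $n_i$ and their distances grow. So does $a(0)-W(0)$. By Gronwall's inequality, $a$ exists on $[0,t_0]$ and $\max\nm{a-W}_0\to0$.
\end{proof}

\begin{theorem}\label{t2}
Let $\nu=0$, $N=\infty$ and $f\in\mathbb C$.
\begin{enumerate}
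\item[(a)] Let $\bar\omega$ be a strong solution on $[0,T]$. There are finitely supported $v$, with $\nm v_0\le\nm Z_0/T$ and arbitrarily small energy, such that $\bar\omega(0)+v\in\mathcal B$, with lifespan arbitrarily close to $T$.
\item[(b)] Every datum with a global strong solution lies in the closure of $\mathcal B$ in $H$. The data which blow up in finite time contain an open dense subset of $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), apply Lemma~\ref{l3} with $M=1$, $T_1=T$ and $d\le\eta$, followed by part (b) of the Proposition. The lifespan lies in $[T-1/\lambda,T+C/\lambda]$, and (\ref{seed}) gives the bounds on $v$.

For a global solution $T$ is arbitrary, which proves the first claim of (b). A non-empty open subset of $H$ therefore either contains no global datum or meets the open set $\mathcal B$. In both cases it contains a non-empty open set of data which blow up.
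\end{proof}

The order $1/T$ in (a) is optimal. For $f=0$ and $\bar\omega=0$, the inequality $\nm{\omega'}_0\le C\nm\omega_0^2$ gives a lifespan of at least $1/(C\nm v_0)$. Since the seeds are real, the theorem also holds within the real-valued model considered in \cite{Okk}.

Thus \emph{no burst-free evolution of the inviscid model is stable}. A burst need not be triggered from the low shells, and an arbitrarily weak seed at high shells is enough.

\subsection{Successive bursts}
We have no description of what a burst leaves behind. Theorem~\ref{t1} shows, however, that only the energy of these remains matters to a later and stronger burst. This allows several bursts in one solution.

\begin{theorem}\label{t3}
Let $N=\infty$, let $0<T_1<\dots<T_M$, and let $\bar\omega$ be a strong solution on $[0,T_M]$, for instance $\bar\omega=gt$. Fix $d>0$ and exponents $0=h_0<h_1<\dots<h_M<1$ with $h_{i-1}<\gamma h_i$. For all small $\nu>0$ there are data, tending to $\bar\omega(0)$ in energy as $\nu\to0$, whose admissible solutions have the following property for each $i$.

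At times within $d$ of $T_i$, the front passes
\[
\frac{h_i}{1+y}\log_2\frac1\nu-O(1)
\]
consecutive shells with error at most $d$. At the last of these shells its amplitude and the damping rate $\nu k_n^2$ are both of order $\nu^{-\gamma h_i}$.
\end{theorem}

\begin{proof}
Put $n_i=\lfloor(1-h_i)\log_4(1/\nu)\rfloor$ and take the datum $\bar\omega(0)+\sum_kv_{T_k,n_k}$. As $\nu\to0$, the $n_i$ and their distances tend to infinity.

Fix $i$, and let $a$ be the strong solution with datum $\bar\omega(0)+\sum_{k\ge i}v_{T_k,n_k}$. Lemma~\ref{l3}, applied to these seeds with a sufficiently small tolerance, gives a frame with $J=n_i+O(1)$. In it $\alpha$ and $T_i-t_0=1/\lambda$ are as small as we wish, and $\lambda$ does not depend on $\nu$.

The seeds with $k<i$ are treated as background. By (\ref{seed}) their energy norm is at most $\nu^{(1-h_{i-1})/2-o(1)}$. The constant in (\ref{ws}) does not depend on $\nu$, so in this frame
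\[
\beta_0\le\nu^{(h_i-h_{i-1})/2-o(1)},\qquad\nu4^J/\lambda\asymp\nu^{h_i}.
\]
For $2^\ell\le c\,\nu^{-h_i/(1+y)}$ it follows that
\[
\rho_\ell\le\nu^{(\gamma h_i-h_{i-1})/2-o(1)}+Cc^{(1+y)/2}.
\]
This is as small as we wish when $c$, and then $\nu$, is small. Part (a) of the Proposition applies to all these $\ell$. For the largest of them, $\lambda r^\ell$ and $\nu4^{J+\ell}$ are both of order $\nu^{-\gamma h_i}$.
\end{proof}

\section{Conclusion}
The front of the standard GOY model is a local attractor in the presence of forcing, viscosity, truncation and a rough background. A background of energy $\varepsilon^2$ leaves it intact for at least $y^{-1}\log_2(1/\varepsilon)-O(1)$ shells, unless a cut-off is reached first, and the error bound $\varepsilon k_n^y$ cannot be improved. In the inviscid model the basin of the front comes arbitrarily close to every global solution, so blow-up is generic among states of finite enstrophy. In the viscous model, bursts of the same shape and very different strengths can occur at any prescribed times.

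We have not shown that every blow-up follows this front, and the computations in \cite{CST} suggest that unstable exceptions exist. Genericity in norms stronger than the enstrophy, and the recurrence of bursts in the statistically steady state, are not treated here.

\end{document}
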